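\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}

\title[Higher order Tsirelson spaces and their modified versions]{A short proof that higher order Tsirelson spaces are $2$-isomorphic to their modified versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Schlumprecht proved that the norm of the Tsirelson space $T[\cS_\xi,\theta]$ is $3$-equivalent to its modified version, for all $\xi<\omega_1$ and $0<\theta<1$. We give a short, self-contained proof, which lowers the constant to $2$. It shows that each functional in the modified norming set is the sum of two successive functionals from the ordinary one, and it needs neither trees nor an auxiliary space.
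\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Tsirelson \cite{T} found the first infinite-dimensional Banach space containing neither $c_0$ nor any $\ell_p$, $1\leqslant p<\infty$. Figiel and Johnson \cite{FJ} described the norm of its dual $T$ by an implicit equation, in which a vector is cut into successive pieces. Allowing the pieces to be merely disjoint leads to the modified space of Johnson \cite{J}. Casazza and Odell \cite{CO} proved that the two norms are equivalent; see also Bellenot \cite{B}.

Both constructions can be carried out with the Schreier families $\cS_\xi$, $\xi<\omega_1$, of Alspach and Argyros \cite{AA}, and with any parameter $0<\theta<1$. The resulting norms were shown to be $3$-equivalent by Manoussakis \cite{M} for finite $\xi$, and by Chu and Schlumprecht \cite{CS} for all $\xi$. The purpose of this note is to give a simpler proof of the latter theorem, in the sharper form
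$$\|x\|_{\cS_\xi,\theta}\ \leqslant\ \|x\|_{\cS_\xi,\theta,M}\ \leqslant\ 2\|x\|_{\cS_\xi,\theta}.$$

The proof in \cite{CS} has three parts. The first rearranges disjoint $\cS_\xi$ sets into successive ones, using analysis trees of maximal sets, a replacement lemma, and an iterated exchange at limit ordinals. The second codes functionals by trees and dominates the modified norm by the norm of an auxiliary space $T[\cS_\xi[\mathcal A_2],\theta]$. The third, which follows \cite{M} and needs another transfinite induction, compares that space with $T[\cS_\xi,\theta]$.

We prove the rearrangement by one explicit cut, which is the same for successor and limit ordinals. We then replace the second and third parts by a single induction, showing that a sum of $n$ disjointly supported modified functionals is a sum of $2n$ successive ordinary ones. The point is that the factor $2$ does not accumulate. Doubling the number of pieces turns an $\cS_\xi$ set of minima into two interlaced $\cS_\xi$ sets, and the rearrangement makes interlaced sets successive at no cost. So there is no need to enlarge the family $\cS_\xi$.

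Several ingredients come from earlier work. For finite $\xi$, the rearrangement is due to Argyros, Deliyanni, Kutzarova, and Manoussakis \cite[proof of Lemma 1.2]{ADKM}, and like them we count blocks of the preceding order. From \cite{CS} we take the plan of treating two sets first, the induction over several functionals at once, and the observation that inserting a coordinate functional costs two pieces. Splitting a functional into a bounded number of successive ones is the device of \cite{M}.

Section \ref{S:2} fixes the notation for Schreier families. Section \ref{S:3} contains the rearrangement, and Section \ref{S:4} the equivalence of the norms.

\section{The Schreier families}\label{S:2}

For finite $A,B\subset\mathbb N$, the notation $A<B$ means that $a<b$ whenever $a\in A$ and $b\in B$, and $n\leqslant A$ means that $n\leqslant a$ for all $a\in A$. We put $A_{\leqslant t}=\{a\in A: a\leqslant t\}$, and define $A_{<t}$ and $A_{>t}$ likewise. The smallest interval of $\mathbb N$ containing $A$ is denoted by $I(A)$, with $I(\emptyset)=\emptyset$. Sets $A_1,\ldots,A_n$ are \emph{successive} if $A_i<A_j$ whenever $i<j$. Some of them may be empty, so a union of fewer than $n$ successive sets is also a union of $n$ successive sets.

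The family $\cS_0$ consists of the sets with at most one element. The family $\cS_{\gamma+1}$ consists of $\emptyset$ and of the nonempty sets $E$ which are unions of $\min E$ successive members of $\cS_\gamma$. In particular, $\cS_1=\{E: |E|\leqslant E\}$. For a limit ordinal $\xi<\omega_1$, one fixes successor ordinals $\alpha(\xi,n)$ increasing to $\xi$ such that
\begin{equation}\label{E:nested}
\cS_{\alpha(\xi,n)}\ \subset\ \cS_{\alpha(\xi,n+1)}\quad\text{for all }n\in\mathbb N,
\end{equation}
and defines
\begin{equation}\label{E:limit}
\cS_\xi\ =\ \{E\,:\, E\in\cS_{\alpha(\xi,n)}\text{ for some }n\leqslant E\}.
\end{equation}
As in \cite{CS}, we put $\alpha(\xi,n)=\xi$ when $\xi$ is a successor. Then \eqref{E:nested} and \eqref{E:limit} hold for every $\xi\geqslant1$.

\begin{rek}
The standing assumption in \cite[Section 2]{CS} is stronger than \eqref{E:nested}. It requires that $A\cup B\in\cS_{\alpha(\xi,n+1)}$ for all $A,B\in\cS_{\alpha(\xi,n)}$ with $1<A<B$. To deduce \eqref{E:nested}, take $B=\emptyset$ and note that $\{1\}$ is the only Schreier set containing $1$. Our setting therefore includes all the families considered there.
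\end{rek}

We use the following standard facts, each a direct transfinite induction. The family $\cS_\xi$ contains all singletons, and it contains $\cS_1$ if $\xi\geqslant 1$. It is \emph{hereditary}, that is, closed under taking subsets. It is also \emph{spreading}: if $\{a_1<\cdots<a_k\}\in\cS_\xi$, then $\cS_\xi$ contains every \emph{spread} of this set, that is, every $\{b_1<\cdots<b_k\}$ with $a_i\leqslant b_i$ for all $i$.

\section{Unions of sets in $\cS_\xi$, $\xi<\omega_1$}\label{S:3}

We first show that a short tail of a Schreier set may be moved to the left. For a tail with one element, this is a well-known property.

\begin{lem}[The tail lemma]\label{L:tail}
Let $\xi<\omega_1$ and $C\cup D\in\cS_\xi$, where $C\neq\emptyset$ and $C<D$. If $D'\in\cS_1$, $C<D'$, and $|D'|\leqslant|D|$, then $C\cup D'\in\cS_\xi$.
\end{lem}

\begin{proof}
We use induction on $\xi$. Replacing $D$ by $D'$ preserves the minimum and does not increase the cardinality. This settles the cases $\xi=0,1$ and, by \eqref{E:limit}, the limit step.

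Let $\xi=\gamma+1$ with $\gamma\geqslant1$. Write $C\cup D$ as a union of nonempty successive sets $E_1,\ldots,E_n\in\cS_\gamma$, where $n\leqslant C$. If $E_n\subset D$, consider
$$E_1\cap C,\ \ldots,\ E_{n-1}\cap C,\ D',$$
and recall that $D'\in\cS_1\subset\cS_\gamma$. Otherwise $E_n=C_0\cup D$ with $\emptyset\neq C_0\subset C$, and we consider
$$E_1,\ \ldots,\ E_{n-1},\ C_0\cup D',$$
where the last set is in $\cS_\gamma$ by the inductive hypothesis. In both cases we have $n$ successive members of $\cS_\gamma$ whose union is $C\cup D'$.
\end{proof}

The next statement is the part of \cite[Theorem 3.4]{CS} that we need.

\begin{thm}\label{T:sort}
Let $\xi<\omega_1$ and $n\in\mathbb N$. Every union of $n$ members of $\cS_\xi$ is a union of $n$ successive members of $\cS_\xi$.
\end{thm}

\begin{proof}
This is clear for $\xi=0$. Let $\xi\geqslant1$, and assume the statement for all smaller ordinals and all $n$.

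\smallskip
\noindent{\bf Step 1:} two sets. Let $A,B\in\cS_\xi$. We may assume that they are disjoint and nonempty, and that $a=\min A<b=\min B$. Write $\alpha(\xi,b)=\gamma+1$. Then $\gamma<\xi$, and $A,B\in\cS_{\gamma+1}$ by \eqref{E:nested} and \eqref{E:limit}. Put
$$C\ =\ A_{<b},\qquad D\ =\ A_{>b},\qquad r\ =\ \min\{a,|D|\}.$$
Let $D'$ consist of the $r$ smallest elements of $D\cup B$, and let $R$ consist of the remaining ones. Since $\min(D\cup B)=b$, we have
$$A\cup B\ =\ (C\cup D')\cup R,\qquad C\cup D'\ <\ R,\qquad b+r\ \leqslant\ R.$$
We check that both parts are in $\cS_\xi$. As $|D'|\leqslant a<b\leqslant D'$, the set $D'$ is in $\cS_1$, and Lemma \ref{L:tail} gives $C\cup D'\in\cS_\xi$.

Being a subset of $A$, the set $D$ is a union of $a$ members of $\cS_\gamma$. It is also a union of $|D|$ singletons, so $r$ members of $\cS_\gamma$ suffice. The set $B$ is a union of $b$ members of $\cS_\gamma$. Hence $R\subset D\cup B$ is a union of $b+r$ members of $\cS_\gamma$, which can be taken successive by the inductive hypothesis. Since $b+r\leqslant R$, we obtain $R\in\cS_{\gamma+1}=\cS_{\alpha(\xi,b)}$, and then $R\in\cS_\xi$ by \eqref{E:limit}.

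\smallskip
\noindent{\bf Step 2:} $n$ sets. Among all representations of the given set as $A_1\cup\cdots\cup A_n$ with $A_i\in\cS_\xi$, choose one that minimizes $\sum_i|I(A_i)|$. Suppose that $I(A_i)$ meets $I(A_j)$ for some $i\neq j$. By Step 1, $A_i\cup A_j=A'\cup A''$ with $A'<A''$ in $\cS_\xi$. Then
$$|I(A')|+|I(A'')|\ \leqslant\ |I(A_i)\cup I(A_j)|\ <\ |I(A_i)|+|I(A_j)|,$$
contrary to minimality. So the intervals $I(A_i)$ are pairwise disjoint, and the sets $A_i$ are successive after relabeling.
\end{proof}

\begin{rek}
The modified families $\cS^M_\xi$ are obtained by writing ``pairwise disjoint'' for ``successive'' in the definition of $\cS_\xi$, with the same ordinals $\alpha(\xi,n)$. Theorem \ref{T:sort} gives $\cS_\xi^M=\cS_\xi$ at once by induction. This equality, which answers a question from \cite{AT}, was proved independently in \cite{CP} and \cite{CS}.
\end{rek}

\section{Equivalence of the ordinary and the modified norms}\label{S:4}

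Fix $\xi<\omega_1$ and $0<\theta<1$. Let $c_{00}$ be the space of finitely supported real sequences, with coordinate functionals $(e_s^*)$. For $N\subset\mathbb N$, let $P_N$ denote restriction to the coordinates in $N$, both for vectors and for functionals.

Nonempty finite sets $E_1,\ldots,E_k$ with $\{\min E_i:1\leqslant i\leqslant k\}\in\cS_\xi$ are called \emph{admissible} if they are successive, and \emph{allowable} if they are pairwise disjoint. The norm of $T[\cS_\xi,\theta]$ is determined on $c_{00}$ by
$$\|x\|_{\cS_\xi,\theta}\ =\ \max\Big\{\|x\|_\infty,\ \theta\sup\sum_{i=1}^k\|P_{E_i}x\|_{\cS_\xi,\theta}\Big\},$$
where the supremum runs over all admissible sequences. The same equation with allowable sequences determines the norm $\|\cdot\|_{\cS_\xi,\theta,M}$ of $T_M[\cS_\xi,\theta]$. Both spaces are the completions of $c_{00}$ in their norms.

\begin{thm}\label{T:main}
For all $\xi<\omega_1$, $0<\theta<1$, and $x\in c_{00}$,
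$$\|x\|_{\cS_\xi,\theta}\ \leqslant\ \|x\|_{\cS_\xi,\theta,M}\ \leqslant\ 2\|x\|_{\cS_\xi,\theta}.$$
\end{thm}

We work with the usual norming sets. Let $K_0=\{0\}\cup\{\pm e_s^*:s\in\mathbb N\}$ and
$$K_{m+1}\ =\ K_m\cup\Big\{\theta\sum_{i=1}^k f_i\,:\, f_i\in K_m\setminus\{0\},\ (\supp f_i)_{i=1}^k\text{ is admissible}\Big\}.$$
Define $K_m^M$ in the same way from $K_0^M=K_0$, with ``allowable'' in place of ``admissible''. With $K=\bigcup_m K_m$ and $K^M=\bigcup_mK_m^M$, the standard description of the two norms is
\begin{equation}\label{E:norming}
\|x\|_{\cS_\xi,\theta}\ =\ \sup_{f\in K}f(x),\qquad \|x\|_{\cS_\xi,\theta,M}\ =\ \sup_{f\in K^M}f(x).
\end{equation}
The sets $K_m$ and $K_m^M$ are invariant under every $P_N$. This follows by induction on $m$, because after a restriction the minima of the nonempty supports form a spread of a subset of the original minima. Also, the nonzero coefficients of a member of $K^M$ have the form $\pm\theta^\ell$ with $\ell\geqslant0$, and all the functionals $\pm\theta^\ell e_s^*$ belong to $K$.

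Functionals are called \emph{successive} if their supports are. Zero terms are permitted.

\begin{lem}[The splitting lemma]\label{L:split}
If $f_1,\ldots,f_n\in K^M$ have pairwise disjoint supports, then $f_1+\cdots+f_n$ is a sum of $2n$ successive members of $K$.
\end{lem}

Lemma \ref{L:split} implies Theorem \ref{T:main}. Indeed, $K\subset K^M$, and the case $n=1$ gives $K^M\subset K+K$. Both inequalities now follow from \eqref{E:norming}.

\begin{proof}[Proof of Lemma \ref{L:split}]
We prove the statement for $f_1,\ldots,f_n\in K^M_m$ by induction on $m$, for all $n$ simultaneously. For $m=0$, it suffices to reorder the terms. Assume that it holds for $m$, and let $f_1,\ldots,f_n\in K^M_{m+1}$ have pairwise disjoint supports.

\smallskip
\noindent{\bf Case 1:} no $f_i$ belongs to $K_0$. Then $f_i=\theta\sum_k f_{i,k}$, where the $f_{i,k}\in K^M_m$ are nonzero, have pairwise disjoint supports, and satisfy
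$$A_i\ :=\ \{\min\supp f_{i,k}\}_k\ \in\ \cS_\xi.$$
Put $g=\sum_{i,k}f_{i,k}$ and $A=\bigcup_{i=1}^nA_i=\{a_1<\cdots<a_q\}$. We have to split $\theta g$.

Cut $g$ greedily into members of $K$, as follows. Let $b_1=\min\supp g$. Given $b_j$, let $b_{j+1}$ be the least element of $\supp g$ greater than $b_j$ such that
\begin{equation}\label{E:greedy}
P_{[b_j,b_{j+1}]}\,g\ \notin\ K.
\end{equation}
If there is none, stop and put $p=j$ and $b_{p+1}=\infty$. The functionals $g_j=P_{[b_j,b_{j+1})}\,g$, $1\leqslant j\leqslant p$, are successive members of $K$ with sum $g$, and $\min\supp g_j=b_j$. We claim that $B=\{b_1,\ldots,b_p\}$ satisfies
\begin{equation}\label{E:count}
|B_{\leqslant t}|\ \leqslant\ 2\,|A_{\leqslant t}|\quad\text{for all }t\in\mathbb N.
\end{equation}
Indeed, exactly $|A_{\leqslant t}|$ of the functionals $P_{[1,t]}f_{i,k}\in K^M_m$ are nonzero. By the inductive hypothesis, $P_{[1,t]}\,g$ is a sum of $2|A_{\leqslant t}|$ successive members of $K$. Each summand $h$ agrees with $g$ on $I(\supp h)$. Since $K$ is invariant under restrictions, \eqref{E:greedy} shows that $I(\supp h)$ contains at most one point of $B$. These intervals cover $B_{\leqslant t}$, and \eqref{E:count} follows.

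Taking $t=b_j$ in \eqref{E:count}, we find that $\lceil j/2\rceil\leqslant q$ and $a_{\lceil j/2\rceil}\leqslant b_j$ for $1\leqslant j\leqslant p$. Hence, for each $i$, the two sets
$$\{b_{2k-1}\,:\, a_k\in A_i,\ 2k-1\leqslant p\}\quad\text{and}\quad\{b_{2k}\,:\, a_k\in A_i,\ 2k\leqslant p\}$$
are spreads of subsets of $A_i$, and so belong to $\cS_\xi$. The union of these $2n$ sets is $B$. By Theorem \ref{T:sort}, $B$ is a union of successive sets $B_1,\ldots,B_{2n}\in\cS_\xi$. Therefore
$$\theta\sum_{j\,:\,b_j\in B_\ell}g_j,\qquad \ell=1,\ldots,2n,$$
are successive members of $K$, and their sum is $\theta g=f_1+\cdots+f_n$.

\smallskip
\noindent{\bf Case 2:} exactly $d\geqslant1$ of the $f_i$ belong to $K_0$. By Case 1, the sum of the others is a sum of $2(n-d)$ successive members of $K$ (an empty sum if $d=n$). Add the remaining nonzero terms one at a time. When $\pm e_s^*$ is added, $s$ lies in the support of no current summand, and at most one summand has support on both sides of $s$. Cut that summand, if there is one, in two at $s$, and insert $\pm e_s^*$ at the appropriate position. The summands are again successive members of $K$, and their number has grown by at most $2$. At the end there are at most $2(n-d)+2d=2n$ of them.
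\end{proof}

\begin{rek}
The proof of Lemma \ref{L:split} applies to every hereditary and spreading family which contains the singletons and satisfies the conclusion of Theorem \ref{T:sort}. For the family of sets with at most two elements, the lemma amounts to a classical fact going back to Gilbert and Moore \cite{GM}: a binary prefix code can be replaced by an order-preserving one at the cost of one more letter per word.
\end{rek}

We end with the corresponding form of \cite[Corollary 4.10]{CS}. It is through this estimate that the equivalence of the norms is used in \cite[Section 5]{CS} to count the closed ideals of operators on $T[\cS_\xi,\theta]$.

\begin{cor}
Let $y_1,\ldots,y_k\in c_{00}$ be normalized in $T[\cS_\xi,\theta]$ and have allowable supports. Then for all scalars $c_1,\ldots,c_k$,
$$\Big\|\sum_{j=1}^kc_jy_j\Big\|_{\cS_\xi,\theta}\ \geqslant\ \frac\theta2\sum_{j=1}^k|c_j|.$$
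\end{cor}

\begin{proof}
By Theorem \ref{T:main} and the equation defining the modified norm,
\[2\Big\|\sum_{j=1}^kc_jy_j\Big\|_{\cS_\xi,\theta}\geqslant\Big\|\sum_{j=1}^kc_jy_j\Big\|_{\cS_\xi,\theta,M}\geqslant\theta\sum_{j=1}^k|c_j|\,\|y_j\|_{\cS_\xi,\theta,M}\geqslant\theta\sum_{j=1}^k|c_j|.\qedhere\]
\end{proof}

\end{document}
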